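\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\EE}{\hat{\hat E}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Instantons on $T^3\times\R$ between Arbitrary Vacua}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine between which vacua, and with which asymptotic behaviour,
instantons on $T^3\times\R$ exist, for every flat torus, every gauge group
SU($N$) and every charge. A charge one instanton exists precisely when the two
vacua differ, and it is then unique up to translations. For each higher charge
any two vacua are joined by an irreducible instanton. The main step is a proof,
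free of genericity assumptions, that the Nahm transformation is an involution
between instantons and singular monopoles on the dual torus. The results cover
the quartic points of the vacuum valley, which the SU(2) charge one instanton
approaches with an energy tail proportional to $t^{-4}$.
\end{abstract}

\section{Introduction}

Yang-Mills theory in a periodic box has a continuum of classical vacua, the
flat connections on $T^3$. Instantons on $M=T^3\times\R$ tunnel from one of
these to another, and one would like to know which pairs occur. On $T^4$ there
is no charge one instanton~\cite{bvb}. For $M$, van Baal~\cite{vb1} posed the
problem of describing the charge one moduli space. The lattice
results~\cite{lat} left open whether the two vacua can be chosen independently
and whether they can coincide. They also indicated that the solution of most
physical interest, the one through the sphaleron, connects two of the
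degenerate (quartic) vacua, where all holonomies are central.

The Nahm transformation turns an instanton on $M$ into a singular monopole on
the dual torus~\cite{vb1,cha}. Van Baal~\cite{vb2} computed this monopole for
charge one, conjectured that solutions exist for unrelated vacua, and singled
out the inverse transformation as the main open problem. Charbonneau and
Hurtubise~\cite{ch2} proved bijectivity by holomorphic methods, assuming that
$T^3$ is a metric product $S^1\times T^2$ and that the two vacua are generic,
with all their eigenvalues distinct. They also gave existence and non-existence
results. Yoshino~\cite{yo1} constructed the forward transformation for all
instantons of finite action, and identified its singularities for product tori.
To our knowledge no inversion theorem has been available for general tori, for
degenerate vacua or for vacua that share an eigenvalue. We will prove one, and
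use it to solve the existence problem completely.

To state the results, let $T^3=\R^3/\Lambda$ for an arbitrary lattice, and
$\hat T^3=\R^3/\hat\Lambda$ with
$\hat\Lambda=\{z\,|\,z\cdot\Lambda\subset2\pi\Z\}$. We write $t=x_0$. An
instanton is an anti-selfdual U($N$) connection on $M$ of finite action
$8\pi^2k$. It is known~\cite{mmr,yo1} that at either end, in a suitable gauge
with $A_0=0$,
\begin{equation}\label{asym}
A_j=-i\left(\xi_j+J_j/t\right)+O(|t|^{-1-\delta}),\qquad \delta>0,
\end{equation}
and that this estimate can be differentiated once in $t$. The $\xi_j$ are
constant commuting hermitian matrices, and the $J_j$ are spin matrices that
commute with them. Each end thus decomposes into {\em blocks} $(\xi,m)$,
consisting of a joint eigenvalue $\xi\in\hat T^3$ and an irreducible spin
representation of dimension $m$. The vacuum, up to gauge transformations, is
the set of eigenvalues with their multiplicities. For SU($N$) they add up to
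zero. To each $\xi\in\hat T^3$ we assign the list $w_\xi$ that has an entry $+m$
for every block $(\xi,m)$ at $t=+\infty$ and an entry $-m$ for every such block
at $t=-\infty$, completed with zeros to length $k$.

\medskip\noindent
{\bf (A)} {\em Let $N\geq2$. Two {\rm SU($N$)} vacua are joined by a charge one
instanton if and only if they differ. The translations of $M$ then act freely
and transitively on the gauge classes of these instantons. For every $k\geq2$
any two vacua, equal or not, are joined by an irreducible instanton of charge
$k$.}

\medskip\noindent
{\bf (B)} {\em The Nahm transformation is a bijection between gauge classes of
charge $k$ instantons and of {\rm U($k$)} monopoles with Dirac singularities on
$\hat T^3$, both without flat factors. Its inverse is the Nahm transformation
of the monopole. The weights of the monopole at $\xi$ are the entries of
$w_\xi$.}

\medskip\noindent
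{\bf (C)} {\em Prescribe a charge $k\geq1$ and blocks of total dimension
$N\geq1$ at each end. An irreducible {\rm U($N$)} instanton with these data
exists if and only if the sums $\sum m\xi$ for the two ends agree in
$\hat T^3$, no point $\xi$ carries more than $k$ blocks in total, and the data
are not of one of the following two types:
\begin{itemize}
\item[{\rm(a)}] $w_\xi=(a_\xi,\dots,a_\xi)$ for all $\xi$, and
$\zeta=\sum a_\xi\xi$ has order less than $k$ in $\hat T^3$;
\item[{\rm(b)}] $w_\xi=(a_\xi+1,a_\xi,\dots,a_\xi,a_\xi-1)$ at one point,
$w_\xi=(a_\xi,\dots,a_\xi)$ at all others, and $\zeta=0$.
\end{itemize}}

For generic vacua on a product torus, (B) and hence the charge one part of (A)
follow from ref.~\cite{ch2}. We prove (B) in sections 2 to 4, treat charge one
in section 5, and derive (C) and the rest of (A) in section 6.

\section{The Nahm transformation}

Let $\sigma_0=1$ and $\sigma_j=-i\tau_j$, with $\tau_j$ the Pauli matrices.
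Anti-selfduality, $F_{01}=-F_{23}$ and cyclic, is the same as
$\sigma_\mu\sigma_\nu^\dagger F_{\mu\nu}=0$. By a monopole we mean a hermitian
bundle over $\hat T^3\setminus Z$, with $Z$ finite, carrying a unitary
connection $\nabla_j$ and a hermitian Higgs field $\phi$, such that $\nabla_j$
and $\nabla_0=\partial_0-i\phi$ form a $z_0$-independent anti-selfdual
connection. We require $\phi=O(1/r)$, where $r$ denotes the distance to $Z$.
This is equivalent to the singularities being of Dirac type~\cite{my}. In
particular the eigenvalues of $2r\phi$ tend to integers, the weights, and by
flux conservation the sum of all weights vanishes. Monopoles that are
isomorphic outside a finite set will be identified.

We treat the two directions together. Let $E$ be an instanton or a monopole,
living on a space $Y$ with coordinates $y$. Its transform will live on $\hat Y$,
with coordinates $q$:
\begin{equation}
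\begin{array}{llll}
\text{instanton:}&Y=M,&\hat Y=\hat T^3\setminus Z,&(y,q)=(x,z),\\
\text{monopole:}&Y=\hat T^3\setminus Z,&\hat Y=M,&(y,q)=(z,x).
\end{array}
\end{equation}
For an instanton, $Z$ is the set of eigenvalues of its two vacua. We regard $M$
and $\hat T^3$ as quotients of $\R^4$ by their groups of periods,
$\{0\}\times\Lambda$ and $\R\times\hat\Lambda$. Sections over $\hat T^3$ do not
depend on $z_0$ and are integrated with $d^3z$. Put
\begin{equation}
\nabla^q_\mu=\nabla_\mu+iq_\mu,\qquad D=\sigma_\mu\nabla^q_\mu,\qquad
DD^\dagger=\Delta_q\equiv-\nabla^q_\mu\nabla^q_\mu .
\end{equation}
A flat factor is a non-zero section with $\nabla^qs=0$ for some $q\in\R^4$. It
spans a flat line bundle that splits off from $E$. Up to the end of section 4
we assume that $E$ has none. Let $H^1$ be the completion of the smooth sections
of compact support in $Y$ for the norm $(\|s\|^2+\|\nabla s\|^2)^{1/2}$, and
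let $H^{-1}$ be its dual.

The analysis rests on the following estimates for $s\in H^1$, with $C$
independent of $q$:
\begin{align}
\|(1+|t|)^{-1}s\|+r(z)\|s\|&\leq C\|\nabla^zs\|&&\text{for an instanton},
\label{est1}\\
(1+|t|)\|s\|&\leq C\|\nabla^xs\|&&\text{for a monopole}.\label{est2}
\end{align}
For an instanton, Kato's inequality and the one dimensional Hardy inequality
bound $\|(1+|t|)^{-1}s\|$ by $C(\|\nabla^zs\|+\|s\|_{|t|\leq1})$. If the last
term could not be dropped, there would be $s_n$ and $z_n$ with
$\|s_n\|_{|t|\leq1}=1$ and $\|\nabla^{z_n}s_n\|\to0$. A shift of $z_n$ by a
period is a gauge transformation, so we may assume that $z_n$ converges. By
Rellich's theorem a subsequence of $s_n$ then converges locally to a flat
factor, which is excluded. Next, the flat connection at either end has a gap of
at least $r(z)$. Eq.~\eqref{asym} therefore gives
$r\|s\|\leq C(\|\nabla^zs\|+\|(1+|t|)^{-1}s\|)$, which completes
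eq.~\eqref{est1}.

For a monopole $\nabla_0^x=i(t-\phi)$. Kato's inequality and the three
dimensional Hardy inequality give $\|s/r\|\leq C(\|\nabla^xs\|+\|s\|)$. The same
bound follows for $\|\phi s\|$, and hence for $|t|\,\|s\|$. This proves
eq.~\eqref{est2} for large $|t|$. The bound on $\|s/r\|$ also shows that
$H^1\subset L^2$ is compact. For bounded $t$, a failure of eq.~\eqref{est2}
would thus again produce a flat factor.

Consequently $G=\Delta_q^{-1}:H^{-1}\to H^1$ exists for $q\in\hat Y$. It is
smooth in $q$ and commutes with the quaternions, and $P=1-D^\dagger GD$ is the
orthogonal projection on the space $\hat E_q$ of all square integrable
solutions of $D\psi=0$. (Such solutions extend over regular points of a
monopole, so enlarging $Z$ has no effect.) If $\lambda$ is a period of $\hat Y$
we identify $\hat E_q$ with $\hat E_{q+\lambda}$ through multiplication by
$e^{-i\lambda\cdot y}$. The transform of $E$ is the bundle $\hat E$ with the
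connection $\hat\nabla_\mu=P\,\partial/\partial q_\mu$.

We quote two theorems of Yoshino. For an instanton of charge $k$, the transform
is a monopole of rank $k$, with $\phi=PtP$~\cite{yo1}. For a monopole, $D$ and
$D^\dagger$ on their maximal $L^2$ domains are mutually adjoint Fredholm
operators, whose index is, up to a sign, the sum of the positive
weights~\cite{yo2}. The domain of $D^\dagger$ is then $H^1$, on which it is
injective, so that
\begin{equation}\label{index}
\operatorname{rank}\hat E=\sum(\text{positive weights of }E)
=-\sum(\text{negative weights of }E).
\end{equation}

Let $\Psi$ be the inclusion of $\hat E_q$ in the space of $L^2$ spinors, with
spinor components $\Psi_\alpha$. Differentiating $D\Psi=0$ and $\Delta_qG=1$
with respect to $q$ gives
\begin{equation}\label{der}
\hat\nabla_\mu\Psi=(1-P)\partial_\mu\Psi=-iD^\dagger G\sigma_\mu\Psi
=i\sigma_\nu^\dagger\sigma_\mu\nabla^q_\nu G\Psi,\qquad
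\partial_\mu G=2iG\nabla^q_\mu G.
\end{equation}
These are identities between bounded operators, so no boundary terms arise. The
curvature is the antisymmetrization of
$(\hat\nabla_\mu\Psi)^\dagger\hat\nabla_\nu\Psi$,
\begin{equation}
\hat F_{\mu\nu}=\Psi^\dagger(\sigma_\mu^\dagger\sigma_\nu-
\sigma_\nu^\dagger\sigma_\mu)G\Psi,
\end{equation}
which is anti-selfdual. For a monopole eq.~\eqref{est2} gives
$\|G\|\leq C(1+|t|)^{-2}$. Hence $\hat E$ has finite action and is an instanton.

We need three further identities, familiar from $\R^4$ and
$T^4$~\cite{cg,bvb}:
\begin{equation}\label{three}
\sigma_\mu\hat\nabla_\mu(G\Psi)=0,\qquad
\hat\nabla_\mu\hat\nabla_\mu\Psi=-4G\Psi,\qquad
\sum_\alpha(G\Psi_\alpha)(G\Psi_\alpha)^\dagger=-\tfrac14\partial_q^2G.
\end{equation}
By eq.~\eqref{der}, $\hat\nabla_\mu(G\Psi)=i(2\delta_{\mu\nu}+
\sigma_\nu^\dagger\sigma_\mu)G\nabla^q_\nu G\Psi$, and the first follows from
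$\sigma_\mu\sigma_\nu^\dagger\sigma_\mu=-2\sigma_\nu$. Differentiating
eq.~\eqref{der} once more gives $\hat\nabla_\mu\hat\nabla_\mu\Psi=-4G\Psi+
i\sigma_\nu^\dagger\nabla^q_\nu\sigma_\mu\hat\nabla_\mu(G\Psi)$, and thereby the
second. For the third, the spinor trace of $P=\Psi\Psi^\dagger$ is
$2(1+\nabla^q_\mu G\nabla^q_\mu)$, whereas
$\partial_q^2G=-8G(1+\nabla^q_\mu G\nabla^q_\mu)G$.

\section{The inverse transformation}

We now show that $\hat E$ has no flat factors and that $\EE\cong E$. As in
refs.~\cite{cg,bvb}, each $v\in E_y$ defines a spinor on $\hat Y$ with values
in $\hat E$,
\begin{equation}\label{iota}
(\iota_yv)_\alpha(q)=c\,e^{-iq\cdot y}(\sigma_2)_{\alpha\beta}\,
(G\Psi_\beta)(y)^\dagger v,\qquad c=4\pi/\sqrt V .
\end{equation}
Here $y$ is lifted to $\R^4$, and $V=\vol\hat T^3$ for an instanton,
$V=2\pi\vol T^3$ for a monopole. The constants $c$ and $\hat c$ for the two
directions satisfy $c\hat c=4$. Since
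$\sigma_2\sigma_\mu^*=\sigma_\mu\sigma_2$, the first identity in
eq.~\eqref{three} says that $\sigma_\mu(\hat\nabla_\mu+iy_\mu)\iota_yv=0$. We
have to prove that these solutions are normalizable and that they are complete.
Both will be done without expanding the zero-modes near the singularities or
the ends, which is why degenerate vacua cause no difficulty.

For a smooth section $f$ of compact support on the lift of $Y$ to $\R^4$, let
$f_q$ be the sum of the translates of $e^{-iq\cdot y}f(y)$ over the periods of
$Y$. For a monopole this includes an integral over $y_0$. With
$\Delta=-\nabla_\mu\nabla_\mu$ the four dimensional Laplacian,
$(\Delta f)_q=\Delta_qf_q$, and Parseval's formula reads
$\int_{\hat Y}\la f_q,f'_q\ra=V\la f,f'\ra$. Define a distributional kernel
$K_q(y,y')$, depending on $q\in\hat Y$, by
\begin{equation}
\la f,K_qf'\ra=\la f_q,Gf'_q\ra .
\end{equation}
For an instanton this function of $q$ stays bounded near $Z$, by the first term
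in eq.~\eqref{est1}. For a monopole it is $O(t^{-2})$, by eq.~\eqref{est2}. In
both cases $\cG=V^{-1}\int_{\hat Y}K_q$ exists, and $\cG\Delta=\Delta\cG=1$ on
test sections. By elliptic regularity $\cG$ is smooth off the diagonal, and near
the diagonal it differs from the Hadamard parametrix by a smooth kernel.
Therefore
\begin{equation}\label{had}
H(y,y')\equiv4\pi^2|y-y'|^2\cG(y,y')=\Pi(y,y')+o(|y-y'|)
\end{equation}
is continuous, $\Pi$ being parallel transport along the segment from $y'$
to $y$.

Write $\iota f=\int\iota_yf(y)\,d^4y$, so that
$(\iota f)_\alpha=c(\sigma_2)_{\alpha\beta}(G\Psi_\beta)^\dagger f_q$. By the
third identity in eq.~\eqref{three}, the inner product of $\iota f$ and
$\iota f'$ at the point $q$ has the kernel
$-\frac14c^2(\partial_q-id)^2K_q$, where $d=y-y'$. Choose cut-off functions
$0\leq\beta_n\leq1$ of compact support in $\hat Y$ that increase to 1, by
rescaling a fixed profile to $r\sim1/n$ or to $|t|\sim n$. Partial integration
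gives
\begin{equation}
-\int_{\hat Y}\beta_n(\partial_q-id)^2K_q=\int_{\hat Y}
\left(|d|^2\beta_n-2id\cdot\partial\beta_n-\partial^2\beta_n\right)K_q .
\end{equation}
On either space $\int(|\partial\beta_n|+|\partial^2\beta_n|)\,
|\la f,K_qf'\ra|=O(1/n)$, and the factors of $d$ can be absorbed in the test
sections. Only the first term survives. Monotone convergence for $f=f'$,
followed by polarization, shows that $\iota f$ is square integrable and that
$\la\iota f,\iota f'\ra=\la f,Hf'\ra$. Now let $f$ run through an approximate
delta function at $y$, multiplied by $v$. As $H$ is continuous, $\iota f$ is a
Cauchy sequence in $L^2$, and it converges pointwise to $\iota_yv$. Hence
$\iota_yv$ is normalizable and
\begin{equation}\label{gram}
\iota_y^\dagger\iota_{y'}=H(y,y'),\qquad \iota_y^\dagger\iota_y=1.
\end{equation}

Suppose that a flat line bundle $L$ splits off from $\hat E$. The component of
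$\iota_yv$ along $L$ is a normalizable zero-mode of a Weyl operator with
constant coefficients. On $M$ there are none, and on $\hat T^3$ they occur for
a single $y\in M$. By continuity this component always vanishes, so that
$G\psi=0$ for $\psi\in L_q$, which is impossible. Thus $\hat E$ has no flat
factors, and everything said so far applies to it too. We denote its Green's
function by $\hat G$ and its map~\eqref{iota} by $\hat\iota$. If $E$ is a
monopole we add the eigenvalues of $\hat E$ to $Z$, so that $E$ and $\EE$ live
on the same space.

To prove completeness we compute $\hat G\iota_yv$. The second identity in
eq.~\eqref{three} gives
\begin{equation}\label{udef}
\hat\Delta_yu=\frac4c\,\iota_yv,\qquad
u_\alpha(q)\equiv e^{-iq\cdot y}(\sigma_2)_{\alpha\beta}\Psi_\beta(y)^\dagger v,
\end{equation}
and we must check that $u\in H^1$. If $E$ is an instanton, local elliptic
estimates for normalized zero-modes show that $u$ is bounded. If $E$ is a
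monopole, $D=i(t-\phi)+\sigma_j\nabla_j^x$, where the last term is symmetric.
For a zero-mode $\psi$ and a smooth function $\eta$ supported away from $Z$ it
follows that
\begin{equation}
(|t|-C_\eta)\|\eta\psi\|\leq\|D(\eta\psi)\|=\|\,|\partial\eta|\psi\|.
\end{equation}
Iterating with nested cut-offs, normalized zero-modes decrease faster than any
power of $|t|$ in $L^2$ near $y$. Elliptic estimates lose only a power of $|t|$,
so $u$ decreases rapidly as well. In both cases $u\in L^2$, and
\begin{equation}
\|\hat\nabla^y(\beta_nu)\|^2=\operatorname{Re}\la\beta_n^2u,\hat\Delta_yu\ra
+\|\,|\partial\beta_n|u\|^2
\end{equation}
stays bounded. Hence $u\in H^1$ and $\hat G\iota_yv=\frac14cu$.

For $\psi\in\hat E_q$, the spinor $\hat\iota_q\psi$ lives on $Y$ and has values
in $\EE$. Inserting the result just found in its definition, and using
$c\hat c=4$ and $\sigma_2^2=-1$, we obtain
\begin{equation}\label{triangle}
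\iota_y^\dagger\,(\hat\iota_q\psi)(y)=-\psi(y).
\end{equation}
The projection of $\hat\iota_q\psi$ on the subbundle $\iota(E)$ therefore has
norm $\|\psi\|$. By eq.~\eqref{gram} for $\hat E$, this is already the full norm
of $\hat\iota_q\psi$. Its other components vanish, at every $y$ by continuity.
If $\chi\in\EE_y$ is orthogonal to $\iota_yE_y$, this says that
$\la(\hat G\chi)_\beta(q),\psi\ra=0$ for all $q$ and $\psi$, so $\chi=0$.

Thus $\iota:E\to\EE$ is unitary. Orthogonal projection between neighbouring
fibres of $\EE$ agrees to first order with its parallel transport, so
eqs.~\eqref{had} and \eqref{gram} show that $\iota$ preserves the connection.
Finally $\iota_{y+\lambda}=e^{-iq\cdot\lambda}\iota_y$ for every period
$\lambda$ of $Y$, which is the identification used to define $\EE$. For a
monopole this includes the shifts of $y_0$, so the Higgs fields agree as well.
The transformation is therefore an involution. As it respects direct sums, it
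preserves irreducibility.

\section{The weights of the singularities}

To complete (B) we show that the transform of an instanton has the weights
$w_\xi$. For product tori this was obtained with parabolic bundles in
ref.~\cite{yo1}. For a general torus we use trial functions, of the form known
from the poles of Nahm's equations~\cite{nam}.

Let $z=\xi+r\vec n$ with $\xi\in Z$, $|\vec n|=1$ and $r\to0$. Consider a block
$(\xi,m)$ at $t=\pm\infty$. A periodic gauge transformation makes its eigenvalue
equal to the chosen lift of $\xi$. On $\vec x$-independent spinors in this block
\begin{equation}
D=\partial_t-\vec\tau\cdot\vec J/t+r\,\vec n\cdot\vec\tau+O(|t|^{-1-\delta}).
\end{equation}
Let $v_\pm$ be the vector with $\vec n\cdot\vec\tau=\pm1$ and
$\vec n\cdot\vec J=\pm\frac12(m-1)$. It has
$\vec\tau\cdot\vec J=\frac12(m-1)$, so the first three terms annihilate
$|t|^{(m-1)/2}e^{-r|t|}v_\pm$. Multiply this by a fixed cut-off function for the
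end, and call the result $\psi$. Then $\|\psi\|^2$ grows as $r^{-m}$, whereas
eq.~\eqref{est1} gives
\begin{equation}
\|(1-P)\psi\|^2=\la D\psi,GD\psi\ra\leq C\|(1+|t|)D\psi\|^2
\leq C'\int_1^\infty t^{m-1-2\delta}e^{-2rt}dt=o(r^{-m}).
\end{equation}
After normalization we have one spinor $\psi_a$ for each block at $\xi$. They
are pointwise orthogonal and satisfy
\begin{equation}\label{trial}
\|\psi_a-P\psi_a\|\to0,\qquad\|rt\psi_a\|\leq C,\qquad
\la\psi_a,2rt\psi_b\ra\to\pm m_a\delta_{ab}.
\end{equation}
Exact zero-modes $\chi$ obey $\|rt\chi\|\leq C\|\chi\|$ as well. Indeed
$Pt\chi=\phi\chi$ with $\phi=O(1/r)$, and $(1-P)t\chi=D^\dagger G\chi$ has
squared norm $\la\chi,G\chi\ra\leq C\|\chi\|^2/r^2$. We may therefore replace
$\psi_a$ by $P\psi_a$ in the last limit of eq.~\eqref{trial}. So the $P\psi_a$
are asymptotically orthonormal, there are at most $k$ of them, and
\begin{equation}
\la P\psi_a,2r\phi\,P\psi_b\ra\to\pm m_a\delta_{ab}.
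\end{equation}

Let $m_1\geq m_2\geq\dots$ be the dimensions of the blocks at $\xi$ for
$t=+\infty$. By the min-max principle the $a$-th largest weight at $\xi$ is at
least $m_a$. Summed over $a$ and $\xi$, the $m_a$ give $N$. By
eq.~\eqref{index} the sum of all positive weights is the rank of $\EE\cong E$,
which is also $N$. All the inequalities must be equalities, and there is no room
for further positive weights. The same argument at $t=-\infty$ gives the
negative weights. This proves (B).

\section{Charge one}

The field strength of a U(1) instanton is harmonic and square integrable, and
so it vanishes. The determinant of any instanton is therefore flat. This is why
$\sum m\xi$ has the same value at both ends, and it shows that a U($N$)
instanton between SU($N$) vacua is an SU($N$) instanton. A U($N$) gauge
transformation between two SU($N$) connections has constant determinant, so the
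two notions of gauge equivalence agree too.

Monopoles of rank one are explicit~\cite{vb2}. For weights $w_\xi\in\Z$ the
equations are $-\partial^2\phi=2\pi\sum w_\xi\delta_\xi$ and $F=-i*d\phi$. The
first requires $\sum w_\xi=0$, and has the solutions (as distributions)
\begin{equation}\label{coulomb}
\phi(z)=t_0+\frac{2\pi}{\vol\hat T^3}\sum_\xi w_\xi
\sum_{0\neq\lambda\in\Lambda}\frac{e^{i\lambda\cdot(z-\xi)}}{|\lambda|^2}.
\end{equation}
A line bundle with curvature $F$ exists when the periods of $*d\phi$ lie in
$2\pi\Z$. This holds on small spheres around the singularities, which leaves
three two-tori to be checked. For a basis vector $\lambda$ of $\Lambda$, apply
Green's formula to $\phi$ and $\lambda\cdot z$ on $\hat T^3$, cut open along a
two-torus of constant $\lambda\cdot z$ that avoids $Z$. The flux through this
torus is found to be $-\sum w_\xi\,\lambda\cdot\xi$. Hence the monopole exists
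precisely when
\begin{equation}\label{abel}
\sum w_\xi=0,\qquad\sum w_\xi\,\xi=0\quad\text{in }\hat T^3 .
\end{equation}
It is unique up to the constant $t_0$ and a flat connection. In other words,
the shifts $\nabla_\mu\to\nabla_\mu+ix_\mu$ with $x\in M$ act freely and
transitively on the solutions. By the definition of the transformation, these
shifts translate the instanton.

Now take any charge one instanton, and let $m_\pm(\xi)$ be the multiplicity of
$\xi$ in the vacuum at $t=\pm\infty$. Split it as $E_0\oplus E_1$, where $E_1$
is spanned by all flat factors. Since $\hat E_0$ has rank one, (B) shows that
$E_0$ has at most one block at each $\xi$. Its two vacua thus have no common
eigenvalue. It follows that $E_1$ is the flat bundle with multiplicities
$\min(m_+,m_-)$, and that $\hat E_0$ has the weights
$w_\xi=m_+(\xi)-m_-(\xi)$. These cannot all vanish, as $E_0\neq0$. Conversely,
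for two different SU($N$) vacua these weights satisfy eq.~\eqref{abel}, and
transforming the monopole and adding $E_1$ gives an instanton between them.
Together with the uniqueness of the monopole up to shifts, this proves the
charge one part of (A).

The charge one moduli space thus consists of one copy of $T^3\times\R$ for every
ordered pair of distinct vacua. This makes $6(N-1)+4$ parameters, as anticipated
in ref.~\cite{vb2}, with no additional families over the degenerate vacua. The
blocks are fixed as well, and eq.~\eqref{asym} determines the tails of the
electric and magnetic energies, $\cE_B=\cE_E=-\int_{T^3}\Tr F_{0j}^2$. As
$\Tr\vec J^{\,2}=\frac14m(m^2-1)$ in a block,
\begin{equation}
\lim_{t\to\pm\infty}t^4\,\cE_E(t)=\frac{\vol T^3}{4}
\sum_{\pm w_\xi>0}|w_\xi|\,(w_\xi^2-1).
\end{equation}

Consider in particular SU(2) in a cubic box of size $L$, with Polyakov loops
$P_j=\cos(L\xi_j)$. The lattice results associate tunnelling through the
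sphaleron with $P_j=1$ at one end and $P_j=-1$ at the other~\cite{vb1,lat}. An
instanton with these limits exists and is unique up to translations. It is the
transform of eq.~\eqref{coulomb} with weights $2$ and $-2$, at $0$ and
$(\pi,\pi,\pi)/L$, and it has $\cE_E\sim3L^3/(2t^4)$ at both ends. On the other
hand, periodic boundary conditions admit no charge one instanton, even for an
infinite extent in time. The same holds for $P_j=0$ with the twist $(1,1,1)$ in
the time direction, because this twist sends $\xi$ to $-\xi$ and leaves the
vacuum unchanged.

\section{Higher charges}

By (B), statement (C) asks for which weights $w_\xi$, not all zero, there is an
irreducible monopole of rank $k$. We have seen that the first two conditions of
(C) are necessary, and we now assume them. With $s_\xi$ the sum of the entries
of $w_\xi$, and with fixed lifts of the points $\xi$ to $\R^3$, we have
\begin{equation}
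\sum s_\xi=0,\qquad \ell\equiv\sum s_\xi\,\xi\in\hat\Lambda .
\end{equation}
Call it {\em raising} to replace two entries $b\geq b'$ of some $w_\xi$ by
$b+1$ and $b'-1$, and call the inverse step {\em lowering}. We first show that
{\em if an irreducible monopole exists, one also exists after raising}. It then
suffices to give solutions for suitably lowered weights, and these will be
explicit.

For the first step we use Mochizuki's Kobayashi-Hitchin
correspondence~\cite[Theorems 1.2 and 1.6]{moc}, which extends that of
ref.~\cite{ch1} to all flat tori. Let $Z$ contain all points under
consideration, and let $Q\subset\R^3$ be the countable group generated by
$\hat\Lambda$ and the differences of their lifts. Choose a unit vector $\vec n$
that is not parallel to any non-zero element of $Q$, and does not lie in the
plane of the first two basis vectors of $\hat\Lambda$. Project $\R^3$ along
$\vec n$ onto $\C$, with coordinate $\omega$. The first two basis vectors define
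an elliptic curve $\Sigma$. The third defines a translation $\kappa$ of
$\Sigma$, which has infinite order. The lifts of $Z$ to a fundamental slab
project bijectively on a finite set $S\subset\Sigma$.

In this situation the correspondence is as follows. Monopoles with
singularities in $Z$ are equivalent to polystable pairs $(W,B)$ of degree zero.
Here $W$ is a holomorphic bundle on $\Sigma$, and $B:W\to\kappa^*W$ is
meromorphic and an isomorphism outside $S$. Irreducible monopoles correspond to
stable pairs, those for which every proper non-zero invariant subbundle has
negative degree as a pair. Near a point $\omega=0$ of $S$, in suitable
holomorphic frames of $W$ and $\kappa^*W$, the map $B$ is diagonal with powers
of $\omega$ as entries. The exponents are the weights~\cite[Prop.~2.5]{ch1}, up
to an overall sign convention that does not affect the notion of raising.
Finally, the degree of a pair, multiplied by $\vec n$, is the integral of
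$d\vec z$ over the relative cycle in $(\hat T^3,Z)$ that is dual to the first
Chern class of the associated bundle on $\hat T^3\setminus Z$.

This integral lies in $Q$. By our choice of $\vec n$, which plays the role of a
generic complex structure on a hyperK\"ahler manifold, all degrees therefore
vanish. A pair is stable exactly when it is {\em simple}, that is, when it has
no proper non-zero invariant subbundle.

Let $(W,B)$ be simple, with
$B=\operatorname{diag}(\omega^b,\omega^{b'},\dots)$ near the point at which we
want to raise. Let $X$ be the local endomorphism of $W$ whose only non-zero
entry is $X_{12}=\omega^{b'-b-1}$. The upper left corner of
$B(1+\varepsilon X)$ is
\begin{equation}\label{corner}
\begin{pmatrix}\omega^b&\varepsilon\,\omega^{b'-1}\\0&\omega^{b'}\end{pmatrix}.
\end{equation}
For $\varepsilon\neq0$ the lowest order of its entries is $b'-1$ and its
determinant has order $b+b'$, so its exponents are $b+1$ and $b'-1$. To make
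this global, take a cut-off function $\eta$ supported near the point and equal
to 1 close to it, and a disc $U$ whose closure avoids $S$ and the support of
$\eta$. We look for a traceless $(0,1)$-form $\alpha$ supported in $U$ and a
traceless endomorphism $\gamma$ of $\kappa^*W$ such that
\begin{equation}\label{deform}
B_\varepsilon(\bar\partial+\alpha)B_\varepsilon^{-1}=
\bar\partial+\kappa^*\alpha,\qquad
B_\varepsilon=e^\gamma B(1+\varepsilon\eta X).
\end{equation}
Near $S$ the left-hand side equals $e^\gamma\bar\partial e^{-\gamma}$. So this
is an equation for traceless forms with smooth coefficients on all of $\Sigma$,
solved by $\gamma=\alpha=0$ at $\varepsilon=0$. Its linearization there is
\begin{equation}
(\gamma,\alpha)\mapsto-\bar\partial\gamma+B\alpha B^{-1}-\kappa^*\alpha .
\end{equation}
By Serre duality, a functional that annihilates all $\bar\partial\gamma$ has the
form $\int\Tr(\kappa^*\theta\,\cdot\,)\wedge d\omega$, with $\theta$ a traceless
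holomorphic endomorphism of $W$. If it annihilates the remaining terms too, then
$B^{-1}(\kappa^*\theta)B=\theta$ on $U$, and hence everywhere. The eigenvalues
of $\theta$ are constant and its eigenspaces define invariant subbundles, so
simplicity forces $\theta=0$. The linearization is thus surjective. Since
$\bar\partial$ has a finite dimensional cokernel, it remains so when $\alpha$ is
restricted to a suitable finite dimensional space. The implicit function
theorem, with $\gamma$ in the Sobolev space $H^2$, solves eq.~\eqref{deform} for
small $\varepsilon$, and $\gamma$ is smooth by elliptic regularity.

We obtain pairs $(W_\varepsilon,B_\varepsilon)$, with
$W_\varepsilon=(W,\bar\partial+\alpha)$, that tend to $(W,B)$. Near $S$ the
factor $e^\gamma$ is a holomorphic isomorphism
$\kappa^*W\to\kappa^*W_\varepsilon$. By eq.~\eqref{corner} the new pairs
therefore have the raised exponents.

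They are also simple for small $\varepsilon$. Otherwise there are invariant
subbundles $W'_\varepsilon$ of a fixed rank $0<j<k$, for a sequence
$\varepsilon\to0$. The determinant of $B_\varepsilon$ on $W'_\varepsilon$ has a
divisor supported on $S$ with bounded coefficients. This divisor represents
$\kappa^*\det W'_\varepsilon\otimes(\det W'_\varepsilon)^{-1}$, so its points
add up in $\Sigma$ to $-\deg W'_\varepsilon$ times the translation $\kappa$,
where $\deg$ is now the ordinary degree of a bundle. As $\kappa$ has infinite
order, only finitely many degrees can occur. We can thus pass to a subsequence
on which the line bundles $\det W'_\varepsilon$ converge. By elliptic estimates
their inclusions in $\wedge^jW_\varepsilon$, normalized in $L^2$, have a
subsequence converging to a non-zero holomorphic map into $\wedge^jW$.
Decomposability and invariance are closed conditions, so the limit defines an
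invariant subbundle of $W$ of rank $j$. This is a contradiction, and the claim
about raising is proved.

The explicit solutions come from covers. On the instanton side they amount to
repeating a charge one solution from a box that is $k$ times smaller. A
surjective homomorphism $h:\hat\Lambda\to\Z_k$ defines a $k$-fold cover
$\R^3/\ker h$ of $\hat T^3$. Its points $\xi+\lambda$ over $\xi$ are labelled by
$j=h(\lambda)$. Distribute the entries of $w_\xi$ over them, as a function
$f_\xi(j)$. By eq.~\eqref{abel}, a rank one monopole with these weights exists
on the cover when
\begin{equation}\label{cover}
h(\ell)+\sum_{\xi,j}j\,f_\xi(j)=0\quad\text{in }\Z_k .
\end{equation}
Its direct image is a monopole of rank $k$ on $\hat T^3$ with weights $w_\xi$.
This is irreducible if some $f_\xi$ is not invariant under any non-zero shift of
$j$. Indeed, its pull-back is then a sum of $k$ mutually non-isomorphic rank one
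monopoles, permuted transitively by the deck group, so a parallel endomorphism
is a scalar. There are four cases to consider.

First, suppose that not all $s_\xi$ are divisible by $k$. Then at least two are
not. Lower until the entries of each $w_\xi$ differ by at most one. At these two
points both values occur. At the first, place the larger entries on an interval
of $\Z_k$, which guarantees irreducibility. At the second there are $p$ larger
entries, with $0<p<k$. The sums of $p$ distinct numbers from $\{0,\dots,k-1\}$
fill $p(k-p)+1\geq k$ consecutive integers. We can therefore satisfy
eq.~\eqref{cover}, whatever the choice of $h$ and of the other $f_\xi$.

In the other cases $s_\xi=ka_\xi$ with $a_\xi\in\Z$, and $\ell/k$ is a lift of
$\zeta=\sum a_\xi\xi$. Put $f_\xi=a_\xi+g_\xi$. As $\sum a_\xi=0$, we may replace
$f_\xi$ by $g_\xi$ in eq.~\eqref{cover}. Call the sum of the positive values of
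$g_\xi$ the height of $\xi$. Lowering a positive against a negative value
reduces it by one. We write $\delta_j$ for the function that is 1 at
$j\in\Z_k$ and 0 elsewhere.

Second, suppose that $\zeta\neq0$ and that some height is non-zero. Lower until a
single point of height one is left. Since $\ell\notin k\hat\Lambda$, one of the
coordinates on $\hat\Lambda$, taken modulo $k$, gives an $h$ with
$h(\ell)\neq0$. Then $g=\delta_0-\delta_{h(\ell)}$ solves eq.~\eqref{cover}.

Third, suppose that $\zeta=0$, so that $h(\ell)=0$, and that the heights add up
to at least two. Lower until they add up to two. If two points of height one
remain, take $\delta_0-\delta_1$ at one and $\delta_1-\delta_0$ at the other. If
one point of height two remains, lower the values $\pm2$ against zeros as long
as possible. This ends at $(1,1,0,\dots,0,-1,-1)$ for $k\geq4$, at
$\pm(2,-1,-1)$ for $k=3$ and at $(2,-2)$ for $k=2$. These are realized by
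\begin{equation}
g=\pm(\delta_0-\delta_1-\delta_2+\delta_3)\quad(k\geq3),\qquad
g=2\delta_0-2\delta_1\quad(k=2),
\end{equation}
which solve eq.~\eqref{cover}. None of the functions used in the second and
third cases is invariant under a non-zero shift.

Fourth, suppose that all heights vanish and that $\zeta$ has order $k$. Choose a
basis of $\hat\Lambda$ such that $\ell$ is a multiple of the first vector, and
let $h$ be the second coordinate modulo $k$. Then eq.~\eqref{cover} holds. A
summand of rank $k'$ of the direct image has a determinant with weights
$k'a_\xi$, so $k'\zeta=0$ by eq.~\eqref{abel}. Hence the monopole is
irreducible.

Only the exceptions (a) and (b) of (C) are left, and we show that they have no
irreducible solution $E$. In case (a), let $k'<k$ be the order of $\zeta$. The
last construction gives a monopole $E'$ of rank $k'$ with the constant weights
$a_\xi$. All weights of $\operatorname{Hom}(E',E)$ vanish. If it had no flat
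factor, its transform would be zero by eq.~\eqref{index}, in conflict with
eq.~\eqref{gram}. But the image of a flat factor is a non-zero parallel
subbundle of $E$ of rank at most $k'$, so $E$ is reducible. In case (b),
eq.~\eqref{abel} allows us to tensor $E$ with a rank one monopole of weights
$-a_\xi$. The result is irreducible, with a single singularity of weights
$(1,0,\dots,0,-1)$. Its transform would be a U(1) instanton without flat
factors, which does not exist. This completes the proof of (C).

Finally, let $N\geq2$ and $k\geq2$, and take any two SU($N$) vacua. Choose at
each end one block for each distinct eigenvalue, so that
$w_\xi=(m_+(\xi),0,\dots,0,-m_-(\xi))$. This list is not constant when $\xi$ is
an eigenvalue, which excludes (a). Case (b) would need a single eigenvalue, with
$w_\xi=(N,0,\dots,0,-N)$ and $N=1$. An irreducible instanton therefore exists,
which proves the remaining part of (A).

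\section{Conclusion}

The Nahm transformation on $T^3\times\R$ is an involution for all instantons
without flat factors, on any flat torus. The inverse requires no modification of
the Weyl operator at the singularities, since the square integrable zero-modes
already give the correct bundle. From this we obtained all charge one
instantons, including those that end at the quartic vacua, and a necessary and
sufficient condition for the existence of irreducible instantons of any charge
with prescribed asymptotic behaviour. Our statements concern the sets of gauge
classes, and we have not compared the metrics on the moduli spaces. Nor have we
found the charge one gauge field in closed form. That problem is now reduced,
for every pair of vacua, to the linear Weyl equation in the abelian background
of eq.~\eqref{coulomb}.

\end{document}
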